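\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\St}{\mathbb{S}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A Short Existence Proof for the Stationary Anisotropic and Nonlocal
Compressible Navier-Stokes System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bresch and Burtea on weak solutions of
the stationary compressible Navier-Stokes equations with anisotropic and
nonlocal viscosity on $\T$. The approximate system has one parameter, and its
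solutions are fixed points of an explicit map. The same a priori bound produces
the fixed point and allows the parameter to be removed. The argument also gives
weak solutions for anisotropy of any size, with a possibly smaller
integrability exponent.
\end{abstract}

\section{Introduction}

The density $\rho$ and the velocity $u$ of a steady barotropic flow on
$\T=\mathbb{R}^3/\mathbb{Z}^3$, driven by a force $g$, satisfy
\begin{equation}\label{NS}
\left\{
\begin{array}{l}
\Div(\rho u)=0,\\
\Div(\rho u\otimes u)-\A u+a\nabla\rho^\gamma=g,
\end{array}
\right.
\end{equation}
together with
\begin{equation}\label{constraints}
\rho\ge0,\qquad \int_{\T}\rho=M,\qquad \int_{\T}u=0 .
\end{equation}
A weak solution is a pair which satisfies \eqref{constraints} and solves
\eqref{NS} in the sense of distributions. D.~Bresch and C.~Burtea \cite{BB}
constructed weak solutions for the anisotropic and nonlocal diffusion operator
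\[
\A u=\mu\Delta u+(\mu+\lambda)\nabla\Div u+\mu\theta\,\partial_{33}u
+\eta*\Delta u+\xi*\nabla\Div u .
\]
Our purpose is to obtain their result by a shorter route. The following
assumptions will be called Hypothesis (H).
\begin{itemize}
\item The mass and the pressure law satisfy $M>0$, $a>0$ and $\gamma>3$.
\item The force $g\in(L^{\frac{3(\gamma-1)}{2\gamma-1}}(\T))^3$ has mean zero.
\item The viscosities satisfy $\mu>0$, $\mu+\lambda>0$ and $\theta>-1$.
\item The kernels $\eta,\xi$ belong to $H^1(\T)$, and $-\A$ is coercive: for
some $\kappa>0$,
\begin{equation}\label{coercive}
\langle-\A v,v\rangle\ge\kappa\|\nabla v\|_{L^2}^2
\qquad\text{for all }v\in(H^1(\T))^3 .
\end{equation}
\end{itemize}
We write $q_\gamma=3(\gamma-1)/\gamma$, so that $2<q_\gamma<3$.

\begin{theorem}\label{main}
There is an absolute constant $c_1>0$ with the following property. If
{\rm(H)} holds and
\begin{equation}\label{small}
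\frac{\mu|\theta|}{2\mu+\lambda}\le c_1,
\end{equation}
then \eqref{NS}--\eqref{constraints} has a weak solution
$(\rho,u)\in L^{3(\gamma-1)}(\T)\times(W^{1,\frac{3(\gamma-1)}{\gamma}}(\T))^3$.
Under {\rm(H)} alone, it has a weak solution in
$L^{\gamma q}(\T)\times(W^{1,q}(\T))^3$ for some $q\in(2,q_\gamma]$.
\end{theorem}

The first assertion is \cite[Theorem 1]{BB}. The next two remarks compare the
hypotheses, and correct two constants in the arXiv version of that paper.

\begin{remark}
The smallness condition is written in \cite{BB} as
\begin{equation}\label{smallBB}
(1+|\theta|)\,|\theta|\,\mu\,\frac{2\lambda+\mu}{(\lambda+\mu)^2}\le c_0 .
\end{equation}
Whenever $2\lambda+\mu>0$, it implies \eqref{small} for
$c_0=c_1(2\lambda+\mu)(2\mu+\lambda)/(\lambda+\mu)^2$. If $\lambda\ge0$, the
absolute constant $c_0=2c_1$ will do. In \cite{BB} a positive multiple of the
left-hand side of \eqref{smallBB} serves as an upper bound for the norm of an
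operator which is nonzero when $\theta\ne0$. So if $2\lambda+\mu\le0$ the
formula cannot be taken literally, and we read $2\mu+\lambda$ for
$2\lambda+\mu$. In that form it implies \eqref{small}, with $c_0=c_1$, for every
$\lambda>-\mu$.
\end{remark}

\begin{remark}
Put $b=\mu\min\{1,1+\theta\}-\|\eta\|_{L^1}$. In order to have
\eqref{coercive}, it is assumed in \cite{BB} that $\hat\eta,\hat\xi\ge0$ or that
$b>\frac13\|\xi\|_{L^1}$. The first condition gives \eqref{coercive} by
Plancherel's identity. As for the second,
\[
\langle-\A v,v\rangle\ge b\|\nabla v\|_{L^2}^2
+(\mu+\lambda-\|\xi\|_{L^1})\|\Div v\|_{L^2}^2,
\qquad \|\Div v\|_{L^2}\le\|\nabla v\|_{L^2}.
\]
Hence it gives \eqref{coercive} as it stands if $\lambda\ge\mu$, and for every
$\lambda>-\mu$ once $\frac13$ is replaced by $1$. Some correction is needed when
$\lambda<\mu$. Indeed, let $\theta=0$, $\eta=0$ and
$\xi=-(2\mu+\lambda)\omega_\delta/\widehat{\omega_\delta}(e_1)$, where
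$\omega_\delta$ is an even mollifier and $\delta$ is small. Then
$b>\frac13\|\xi\|_{L^1}$, and yet $\A(\sin(2\pi x_1)e_1)=0$. Such operators are
covered neither by the proof in \cite{BB}, which rests on \eqref{coercive}, nor
by ours.
\end{remark}

The main simplification is in the construction. As usual, we regularize the
mass equation into $\Div(\rho u)=\varepsilon\Delta\rho$. This says that the flux
$\rho u-\varepsilon\nabla\rho$ is the Helmholtz projection of $\rho u$, and we
let this projection transport the momentum. The momentum equation then contains
neither $\varepsilon$ nor $\nabla\rho$. It can therefore be solved, together
with the mass equation, directly in the Lebesgue spaces in which the uniform
estimates hold. Only operators with constant coefficients are inverted, and no
a priori estimate for a derivative of $\rho$ is required.

Section~\ref{sec:existing} describes earlier work and what we borrow from it,
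and collects the properties of $\A$. Section~\ref{sec:stability} contains the
compactness argument and Section~\ref{sec:approx} the construction.
Section~\ref{sec:proof} combines the two. The classical tools are stated in the
Appendix.

\medskip\noindent\textit{Notation.}
Integrals and function spaces are over $\T$, and $\|\cdot\|_s$ is the $L^s$
norm. We use $(\nabla u)_{ij}=\partial_ju_i$, $(u\otimes m)_{ij}=u_im_j$,
$(\Div F)_i=\sum_j\partial_jF_{ij}$ and $\rho_\pm=\max\{\pm\rho,0\}$. Inverses of
elliptic operators are taken among distributions of mean zero. The Helmholtz
projection is $\Pi=\mathrm{Id}-\nabla\Delta^{-1}\Div$.

\section{Earlier results and properties of the diffusion operator $\A$}
\label{sec:existing}

\noindent\textit{Earlier results.}
For isotropic viscosity, the theory of weak solutions is due to P.-L.~Lions
\cite{Li} and relies on the effective viscous flux; see also \cite{NS}. Small
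anisotropy was treated in the evolution problem by D.~Bresch and P.-E.~Jabin
\cite{BJ}.

Building on \cite{BBStokes}, Bresch and Burtea \cite{BB} first show that the
velocity gradients converge strongly, and then identify the pressure through an
anisotropic effective flux. Their construction involves two parameters and two
nested fixed point arguments. It also requires uniqueness and continuous
dependence for the regularized mass equation, second order estimates, and a
proof that a corrector $\varepsilon\nabla u\nabla\rho$ tends to zero.

The closest later work is that of C.~Burtea and M.~Szlenk \cite{BS}, on monotone
local stresses in bounded domains with bounded forces. For linear stresses they
obtain solutions in $L^{2\gamma}\times H^1_0$ with no smallness condition and
without the effective flux. Their approximation has four parameters, and their
dissipation defect is a measure, which they handle with Egorov's theorem.

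Section~\ref{sec:stability} is a condensed form of the compactness argument of
these papers. The renormalization by $(\,\cdot+h)^{1/\gamma}$ comes from
\cite{BBStokes,BB}; according to \cite{BS}, the underlying formal identity goes
back to V.~V.~Zhikov and S.~E.~Pastukhova \cite{ZP}. Applying it to the limit
pressure itself, and reading the convergence of the pressure off the momentum
equation, are ideas of \cite{BS}. In the pressure estimate, the sign of
$\int\rho^\beta\Div u$ and the operator $E_\nu$ below are used as in \cite{BB},
while interpolation near $L^2$ is the classical device of N.~G.~Meyers
\cite{Me}. Transport of momentum by a mass flux containing a density gradient is
familiar from Brenner's model, see \cite{FV}. Our contribution is the
construction of Section~\ref{sec:approx}. None of the results just mentioned is
assumed below.

\medskip\noindent\textit{Properties of $\A$.}
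We write $\A u=\A_0u+\Div\N u$, where $\A_0u=\Div\St(\nabla u)$ and
\[
\St(B)=\mu B+\mu\theta\,(Be_3)\otimes e_3+(\mu+\lambda)(\operatorname{tr}B)I,
\qquad \N u=\eta*\nabla u+(\xi*\Div u)I .
\]
With $\kappa_0=\mu\min\{1,1+\theta\}>0$ we have
\begin{equation}\label{SN}
\St(B):B\ge\kappa_0|B|^2,\qquad \|\N u\|_\infty\le C\|u\|_2,\qquad
\|\Div\N u\|_\infty\le C\|\nabla u\|_2 .
\end{equation}
The last two bounds follow by moving one derivative onto the kernels. The symbol
of $-\A_0$ is homogeneous of degree two and positive definite away from the
origin. By Proposition~\ref{multiplier}, for $1<s<\infty$ the operators
\begin{equation}\label{CZ}
\Pi:L^s\to L^s,\qquad \Delta^{-1}\Div:L^s\to W^{1,s},\qquad
\A_0^{-1}\Div:L^s\to W^{1,s}
\end{equation}
are bounded. Condition \eqref{small} is used only in the next lemma.

\begin{lemma}\label{contraction}
There are $q\in(2,q_\gamma]$, $c>0$ and $\ell<1$ such that
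\[
\Big\|P-\int P-c\Div\A_0^{-1}\nabla P\Big\|_q\le\ell\,\|P\|_q
\qquad\text{for all }P\in L^q .
\]
If \eqref{small} holds with a suitable absolute constant $c_1>0$, one can take
$q=q_\gamma$.
\end{lemma}

\begin{proof}
Let $\nu=2\mu+\lambda$ and $\tau=\mu\theta/\nu>-1$, and call $E_cP$ the function
inside the norm on the left. Since
$\A_0\nabla\phi=\nu\nabla(\Delta+\tau\partial_{33})\phi$, the operator $E_c$
vanishes on constants and has the symbol
\[
1-\frac{c}{\nu\,(1+\tau k_3^2/|k|^2)},\qquad k\ne0 .
\]
For $c=\nu\min\{1,1+\tau\}$ this symbol stays in a compact subset of $[0,1)$, so
$E_c$ has norm less than one on $L^2$. It is also bounded on $L^3$. By
\eqref{RT}, its norm on $L^q$ is less than one for $q>2$ close to $2$.

For the second assertion, let $R$ be the operator with symbol $k_3^2/|k|^2$. By
\eqref{RT}, its norms on $L^s$, $2\le s\le3$, are bounded by an absolute constant
$K$. Set $c_1=1/(3K)$. If $|\tau|\le c_1$, then $E_\nu=-\sum_{j\ge1}(-\tau R)^j$
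has norm at most $1/2$ on $L^{q_\gamma}$.
\end{proof}

From now on $q$, $c$ and $\ell$ are fixed as in the lemma, with $q=q_\gamma$
when \eqref{small} holds.

\section{Nonlinear weak stability}\label{sec:stability}

The compactness statement involves only the pressure and the velocity.

\begin{theorem}\label{stability}
Let $(P_n,u_n)$ be bounded in $L^q\times W^{1,q}$, with $P_n\ge0$. Let $(f_n)$ be
relatively compact in $H^{-1}$ and let $\varepsilon_n\to0$. Suppose that, in the
sense of distributions,
\begin{align}
-\A_0u_n+\nabla P_n&=f_n,\label{mom-n}\\
\Div(P_nu_n)+(\gamma-1)P_n\Div u_n&\le\varepsilon_n\Delta P_n .\label{press-n}
\end{align}
Then a subsequence of $(P_n,u_n)$ converges strongly in $L^2\times H^1$.
\end{theorem}

\noindent\textit{Proof of Theorem \ref{stability}.}
Along a subsequence, $f_n$ converges in $H^{-1}$, $P_n\rightharpoonup P\ge0$ in
$L^q$, and $u_n\rightharpoonup u$ in $W^{1,q}$. Thus $w_n=u_n-u$ tends to zero
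weakly in $H^1$ and strongly in $L^2$. Since $q>2$, we may also assume that
\[
\St(\nabla w_n):\nabla w_n\rightharpoonup D\ge0\qquad\text{weakly in }L^{q/2}.
\]

\begin{proposition}\label{limit}
In the sense of distributions,
\begin{equation}\label{defect}
\Div(Pu)+(\gamma-1)(P\Div u+D)\le0 .
\end{equation}
\end{proposition}

\begin{proof}
Test \eqref{mom-n} with $\varphi w_n$, where $\varphi$ is smooth:
\begin{multline*}
\int\varphi\big(\St(\nabla w_n):\nabla w_n-P_n\Div w_n\big)\\
=\langle f_n,\varphi w_n\rangle-\int\varphi\,\St(\nabla u):\nabla w_n
-\int\big(\St(\nabla u_n)-P_nI\big):(w_n\otimes\nabla\varphi).
\end{multline*}
Each term on the right tends to zero. Hence $P_n\Div w_n\to D$, and so
$P_n\Div u_n\to P\Div u+D$, in the sense of distributions. In the same sense
$P_nu_n\to Pu$ and $\varepsilon_n\Delta P_n\to0$. Thus \eqref{defect} is the
limit of \eqref{press-n}.
\end{proof}

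\begin{proposition}\label{nodefect}
The function $D$ vanishes almost everywhere.
\end{proposition}

\begin{proof}
Let $\omega_\delta\ge0$ be a standard mollifier, $P_\delta=\omega_\delta*P$ and
$0<h<1$. Convolving \eqref{defect} with $\omega_\delta$ gives
\begin{equation}\label{mollified}
u\cdot\nabla P_\delta+\gamma(P_\delta+h)\Div u+(\gamma-1)D
\le r_\delta+\gamma h\Div u\qquad\text{a.e.},
\end{equation}
where
\[
r_\delta=\big[\Div(P_\delta u)-\omega_\delta*\Div(Pu)\big]
+(\gamma-1)\big[P_\delta\Div u+D-\omega_\delta*(P\Div u+D)\big].
\]
Both brackets tend to zero in $L^1$ as $\delta\to0$, the first one by
Proposition~\ref{commutator}. Multiply \eqref{mollified} by
$(P_\delta+h)^{\frac1\gamma-1}$, which lies between
$(P_\delta+1)^{\frac1\gamma-1}$ and $h^{\frac1\gamma-1}$. The first two terms
become $\gamma\Div\big((P_\delta+h)^{\frac1\gamma}u\big)$, whose integral is
zero. Therefore
\[
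(\gamma-1)\int D\,(P_\delta+1)^{\frac1\gamma-1}
\le h^{\frac1\gamma-1}\|r_\delta\|_1+\gamma h^{\frac1\gamma}\|\Div u\|_1 .
\]
Letting $\delta\to0$ and then $h\to0$, we find
$\int D\,(P+1)^{\frac1\gamma-1}\le0$. As $D\ge0$, this forces $D=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{stability}]
By \eqref{SN}, $\kappa_0\limsup\|\nabla w_n\|_2^2\le\int D=0$, so $u_n\to u$ in
$H^1$. Then \eqref{mom-n} shows that
$P_n=\int P_n+\Delta^{-1}\Div(f_n+\A_0u_n)$ converges in $L^2$.
\end{proof}

\section{Construction of approximate solutions}\label{sec:approx}

For $\varepsilon>0$ we consider the system
\begin{equation}\label{approx}
\left\{
\begin{array}{l}
\Div(\rho u)=\varepsilon\Delta\rho,\\
\Div\big(u\otimes\Pi(\rho u)\big)-\A u+a\nabla\rho^\gamma=g .
\end{array}
\right.
\end{equation}

\begin{proposition}\label{existence}
System \eqref{approx} has a solution $(\rho,u)\in H^2\times W^{1,q}$ which
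satisfies \eqref{constraints} and
\begin{equation}\label{uniform}
\|\rho\|_{\gamma q}+\|u\|_{W^{1,q}}\le C,
\end{equation}
with $C$ independent of $\varepsilon$. Moreover, $P=a\rho^\gamma$ satisfies
\begin{equation}\label{press}
\Div(Pu)+(\gamma-1)P\Div u\le\varepsilon\Delta P .
\end{equation}
\end{proposition}

\begin{proof}
\textit{1) The map.}
Let $X=L^{\gamma q}\times(L^6)^3$ and define $\sigma$ by
$\frac1\sigma=\frac1{\gamma q}+\frac16$. The inequalities $\gamma q>6$ and
$q\le q_\gamma$ are equivalent, respectively, to
\[
\sigma>3\qquad\text{and}\qquad\frac1\sigma+\frac16\le\frac1q .
\]
We have $g=\Div G$ with $G=\nabla\Delta^{-1}g$, and
$G\in W^{1,\frac{3(\gamma-1)}{2\gamma-1}}\subset L^{q_\gamma}$ by Sobolev's
embedding. By H\"older's inequality, \eqref{SN} and \eqref{CZ}, the formula
\[
F(\rho,u)=G+\N u-u\otimes\Pi(\rho_+u)
\]
defines a continuous map from $X$ to $L^q$, with
\begin{equation}\label{F}
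\|F(\rho,u)\|_q\le C\big(1+\|u\|_6+\|\rho\|_{\gamma q}\|u\|_6^2\big).
\end{equation}
For $t\in[0,1]$ and $(\rho,u)\in X$, define $T_t(\rho,u)=(\tilde\rho,\tilde u)$ by
\[
\tilde\rho=M+\frac t\varepsilon\,\Delta^{-1}\Div(\rho_+u),\qquad
\tilde u=\A_0^{-1}\Div\big(a(\tilde\rho_+)^{\gamma}I-tF(\rho,u)\big).
\]
By \eqref{CZ} and the embedding $W^{1,\sigma}\subset L^\infty$, this map is
continuous, and bounded on bounded sets, from $[0,1]\times X$ to
$W^{1,\sigma}\times W^{1,q}$. The latter space is compactly embedded in $X$
because $\sigma>3$ and $q>2$. Moreover $T_0\equiv(M,0)$.

To apply the Leray-Schauder theorem it remains to bound the fixed points of
$T_t$ for $0<t\le1$. Such a point lies in $W^{1,\sigma}\times W^{1,q}$ and
satisfies $\int\rho=M$, $\int u=0$ and
\begin{equation}\label{homotopy}
t\Div(\rho_+u)=\varepsilon\Delta\rho,\qquad
-\A_0u+\nabla P=t\Div F(\rho,u),\qquad P=a(\rho_+)^\gamma .
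\end{equation}
Below, $C$ depends on neither $t$ nor $\varepsilon$.

\smallskip\noindent\textit{2) The mass equation.}
Test the first equation with $\rho_-$. Since $\rho_+\nabla\rho_-=0$, we get
$\nabla\rho_-=0$. So $\rho_-$ is constant, and it is zero because $\int\rho>0$.
Thus $\rho\ge0$. Next,
$\varepsilon\Delta\rho=t(u\cdot\nabla\rho+\rho\Div u)\in L^2$, so $\rho\in H^2$.
Multiplying this equation by $\beta\rho^{\beta-1}$, with $\beta\ge2$, gives
\begin{equation}\label{renorm}
t\big(\Div(\rho^\beta u)+(\beta-1)\rho^\beta\Div u\big)
=\varepsilon\Delta\rho^\beta-\varepsilon\beta(\beta-1)\rho^{\beta-2}|\nabla\rho|^2
\le\varepsilon\Delta\rho^\beta .
\end{equation}
We integrate this for $\beta=\gamma$ and for $\beta=\gamma(q-1)$, and obtain
\begin{equation}\label{signs}
\int P\Div u\le0,\qquad \int P^{q-1}\Div u\le0 .
\end{equation}

\smallskip\noindent\textit{3) The energy.}
The field $m=\Pi(\rho u)\in L^3$ is divergence free and $|u|^2\in W^{1,3/2}$, so
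$\int(u\otimes m):\nabla u=\frac12\int m\cdot\nabla|u|^2=0$. Testing the second
equation of \eqref{homotopy} with $u$ therefore gives
\[
(1-t)\langle-\A_0u,u\rangle+t\langle-\A u,u\rangle
=\int P\Div u-t\int G:\nabla u\le\|G\|_2\|\nabla u\|_2 .
\]
The left-hand side is at least $\min\{\kappa_0,\kappa\}\|\nabla u\|_2^2$. Hence
$\|u\|_6\le C$, and \eqref{F} becomes
$\|F(\rho,u)\|_q\le C(1+\|P\|_q^{1/\gamma})$.

\smallskip\noindent\textit{4) The pressure.}
By \eqref{signs}, $\int P^q\le\int P^{q-1}(P-c\Div u)$. We apply H\"older's
inequality, insert
\begin{equation}\label{u}
u=\A_0^{-1}\nabla P-t\A_0^{-1}\Div F(\rho,u),
\end{equation}
and use Lemma~\ref{contraction} and \eqref{CZ}:
\[
\|P\|_q\le\|P-c\Div u\|_q\le\ell\|P\|_q+\|P\|_1+C\|F(\rho,u)\|_q .
\]
Interpolating $\|\rho\|_\gamma$ between $\|\rho\|_1=M$ and $\|\rho\|_{\gamma q}$
gives $\|P\|_1\le C\|P\|_q^\alpha$ for some $\alpha\in(0,1)$. Consequently
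\[
(1-\ell)\|P\|_q\le C\big(1+\|P\|_q^\alpha+\|P\|_q^{1/\gamma}\big),
\]
so that $\|P\|_q\le C$. Together with \eqref{u} and \eqref{CZ}, this proves
\eqref{uniform} for every fixed point of every $T_t$.

By Proposition~\ref{LS}, $T_1$ has a fixed point. Since $\rho\ge0$, it solves
\eqref{approx} and satisfies \eqref{constraints}. Inequality \eqref{press}
follows from \eqref{renorm} with $t=1$ and $\beta=\gamma$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $(\rho_n,u_n)$ be given by Proposition~\ref{existence} with
$\varepsilon_n=1/n$, and put $P_n=a\rho_n^\gamma$ and $m_n=\Pi(\rho_nu_n)$. Then
$(P_n,u_n)$ is bounded in $L^q\times W^{1,q}$ and satisfies \eqref{press-n}. As
$\Div m_n=0$, it also satisfies \eqref{mom-n} with
\[
f_n=g+\Div\N u_n-(m_n\cdot\nabla)u_n .
\]
Here $m_n$ is bounded in $L^3$, $\nabla u_n$ in $L^q$ with $q>2$, and
$\Div\N u_n$ in $L^\infty$, while $\frac{3(\gamma-1)}{2\gamma-1}>\frac65$. So
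$(f_n)$ is bounded in $L^r$ for some $r>6/5$, and hence relatively compact in
$H^{-1}$.

By Theorem~\ref{stability}, $(P_n,u_n)\to(P,u)$ in $L^2\times H^1$ along a
subsequence. Define $\rho=(P/a)^{1/\gamma}$. Since
$a|\rho_n-\rho|^\gamma\le|P_n-P|$, we have $\rho_n\to\rho$ in
$L^{2\gamma}\subset L^6$. Therefore \eqref{constraints} holds and
$\rho_nu_n\to\rho u$ in $L^3$. The first equation of \eqref{approx} gives
$\Div(\rho u)=0$ in the limit. It follows that
\[
m_n\to\Pi(\rho u)=\rho u\quad\text{in }L^3,\qquad
u_n\otimes m_n\to\rho u\otimes u\quad\text{in }L^2 ,
\]
and the second equation of \eqref{approx} converges to the momentum equation of
\eqref{NS}. Finally, \eqref{uniform} shows that
$(\rho,u)\in L^{\gamma q}\times W^{1,q}$. Under \eqref{small} we have
$q=q_\gamma$ and $\gamma q=3(\gamma-1)$. Both assertions of Theorem~\ref{main}
are proved.\qed

\appendix
\section{Appendix}

\subsection*{Functional analysis tools}

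The first statement is \cite[Theorem 11.6]{GT}, after a translation.

\begin{proposition}[Leray-Schauder]\label{LS}
Let $X$ be a Banach space and let $(t,x)\mapsto T_t(x)$ be a continuous map from
$[0,1]\times X$ to $X$ which sends bounded sets to relatively compact sets.
Suppose that $T_0$ is constant and that
$\{x:\ x=T_t(x)\text{ for some }t\in[0,1]\}$ is bounded. Then $T_1$ has a fixed
point.
\end{proposition}

The second is Friedrichs' commutator lemma, see \cite[Lemma II.1]{DL}. Here
$\omega_\delta=\delta^{-3}\omega(\cdot/\delta)$, where
$\omega\in C_c^\infty(\mathbb{R}^3)$ is even, nonnegative and of integral one.

\begin{proposition}\label{commutator}
If $P\in L^2$, $u\in H^1$ and $P_\delta=\omega_\delta*P$, then
$\Div(P_\delta u)-\omega_\delta*\Div(Pu)\to0$ in $L^1$ as $\delta\to0$.
\end{proposition}

\begin{proof}
This is clear for smooth $P$. In general the expression equals
\[
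P_\delta(x)\Div u(x)
+\int_{\mathbb{R}^3}\nabla\omega_\delta(z)\cdot\big(u(x)-u(x-z)\big)P(x-z)\,dz .
\]
Since $\|u-u(\cdot-z)\|_2\le|z|\,\|\nabla u\|_2$, its $L^1$ norm is at most
$C\|P\|_2\|\nabla u\|_2$, uniformly in $\delta$. We conclude by density.
\end{proof}

\subsection*{Fourier analysis tools}

Mihlin's theorem and transference to the torus
\cite[Theorems 5.2.7 and 3.6.7]{Gr} give the following.

\begin{proposition}\label{multiplier}
Let $e$ be smooth and homogeneous of degree zero on
$\mathbb{R}^3\setminus\{0\}$. The operator $E$ defined by
$\widehat{Ef}(0)=0$ and $\widehat{Ef}(k)=e(k)\hat f(k)$ for $k\ne0$ is bounded on
$L^s(\T)$ for every $1<s<\infty$.
\end{proposition}

For such an operator, the Riesz-Thorin theorem \cite[Theorem 1.3.4]{Gr} gives
\begin{equation}\label{RT}
\|E\|_{L^s\to L^s}\le\|E\|_{L^2\to L^2}^{1-\vartheta}\,\|E\|_{L^3\to L^3}^{\vartheta},
\qquad \frac1s=\frac{1-\vartheta}2+\frac\vartheta3,\quad 0<\vartheta<1 .
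\end{equation}

\end{document}
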